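\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\title[Control of fusion in compact groups]
{Control of fusion in compact Lie groups and $p$-local compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hyp}{\operatorname{Hyp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

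\begin{document}

\begin{abstract}
We give criteria for control of fusion in compact Lie groups and in fusion
systems over discrete $p$-toral groups. They extend the theorem of Benson,
Grodal and Henke on $F$-isomorphisms from finite to compact groups, and they
sharpen the criteria of these authors, of Henke and Liao, and of Mislin already
for finite groups.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is control of fusion. A subgroup $H$ of a finite group
$G$ controls $p$-fusion if it contains a Sylow $p$-subgroup $S$, and every
conjugation in $G$ between subgroups of $S$ is induced by an element of $H$. The
same definition applies to compact Lie groups, with a maximal discrete $p$-toral
subgroup in the role of $S$. In both settings, a theorem of Mislin \cite{Mis90}
says that $H$ controls $p$-fusion exactly when restriction
$H^*(BG;\F_p)\to H^*(BH;\F_p)$ is an isomorphism.

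At odd primes much less than an isomorphism can suffice. For finite $G$ and
$H=S$, Quillen \cite{Qui71a} showed that an $F$-isomorphism is enough, that is, a
map with nilpotent kernel whose image contains a $p^n$-th power of every element,
for some $n$. His theorem was extended to compact Lie groups by Henn \cite{Hen90}
and to $p$-local finite groups by Cantarero, Scherer and Viruel \cite{CSV14}, with
$H$ still a Sylow subgroup. Benson, Grodal and Henke \cite{BGH14} removed this
restriction for finite groups: their theorem holds for any subgroup of index
prime to $p$. They deduced it from the fact that a saturated subsystem $\Ee$ of a
fusion system $\Ff$, over the same finite $p$-group, equals $\Ff$ as soon as the
two agree on all elementary abelian subgroups (on all abelian subgroups of
exponent at most $4$, if $p=2$). Henke and Liao \cite{HL16} then showed that
those in the hyperfocal subgroup suffice.

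This leaves the question of whether the criterion holds for arbitrary closed
subgroups $H$ of a compact Lie group $G$ with $\chi(G/H)$ prime to $p$. To our
knowledge it has not been answered. We prove that it does
(Corollary~\ref{lieF}). We do so in the larger setting of the $p$-local compact
groups of Broto, Levi and Oliver \cite{BLO07}, which also includes the
$p$-compact groups.

Our criteria go beyond the earlier ones even for finite groups. In place of all
abelian subgroups of small exponent, it is enough to test the terms of one
central series of one normal abelian subgroup $A$ (Theorem~\ref{flag}). For $p$
odd, this means that control of fusion can be read off the fibres over at most
$\operatorname{rk}A$ points of the cohomology variety (Theorem~\ref{cohomology}).
We also show that, for $p$ odd, a homomorphism of compact Lie groups induces an
isomorphism in mod $p$ cohomology once it does so at the generic points of the
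variety of its source (Theorem~\ref{generic}). No assumption on the index is
needed here. For instance, if all maximal elementary abelian $p$-subgroups of
$H\leq G$ have rank at least two, then the kernel and cokernel of restriction
cannot have bounded dimension unless they vanish.

Induction along a central series of $A$, combined with theorems of Alperin
\cite{Alp64} and Blackburn \cite{Bla66}, is the technique of \cite{Qui71a} and
\cite[Section~5]{CSV14} for the case $H=S$. In that case the terms of the series
are weakly closed. For a general subsystem they can be moved by fusion, and we
bring them back with the extension axiom, used as in the first step of the Main
Lemma of \cite{BGH14}. The proof in \cite{BGH14} proceeds by downward induction on
all subgroups of $S$, through strongly $p$-embedded subgroups. Ours takes only as
many steps as the series has terms, whether or not $S$ is finite.

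\medskip

Section~1 collects what we need about fusion systems over discrete $p$-toral
groups, and Section~2 deals with their normal abelian subgroups. The criterion
along a central series is proved in Section~3, and a criterion in terms of maximal
elementary abelian subgroups in Section~4. Section~5 translates both into
cohomology. Section~6 treats homomorphisms of compact Lie groups.

Throughout, cohomology has coefficients in $\F_p$. We put $q=p$ if $p$ is odd and
$q=4$ if $p=2$.

\section{Fusion systems over discrete $p$-toral groups}

This section contains only background, most of it from \cite{BLO07}. A reader
interested in finite groups alone may take $S$ to be a finite $p$-group
everywhere.

A \emph{discrete $p$-toral group} is a group $S$ with a normal subgroup
$S_0\cong(\Z/p^\infty)^d$ of finite $p$-power index. Its \emph{size} is the pair
$(d,|S/S_0|)$, and sizes are ordered lexicographically. These groups are locally
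finite, and their subgroups and quotients are again discrete $p$-toral
\cite[Section~1]{BLO07}. An abelian subgroup of $S$ of exponent dividing $q$ has
order at most $q^d|S/S_0|$.

A non-trivial discrete $p$-toral group has non-trivial centre: if $d>0$, the
finite $p$-group $S/S_0$ fixes an element of order $p$ in $S_0$. Hence the
transfinite upper central series of $S$ reaches $S$, and every proper subgroup of
$S$ is properly contained in its normalizer.

We write $c_g(x)=gxg^{-1}$. For subgroups $P,Q$ of a group $G$, we denote by
$\Hom_G(P,Q)$ the set of homomorphisms $P\to Q$ of the form $c_g$ with $g\in G$.

\begin{definition}[{\cite[Section~2]{BLO07}}]
A \emph{fusion system} $\Ff$ over a discrete $p$-toral group $S$ is a category
whose objects are the subgroups of $S$ and whose morphisms are injective
homomorphisms. It contains all the sets $\Hom_S(P,Q)$, and each of its morphisms
is an isomorphism in $\Ff$ followed by an inclusion.

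A subgroup is \emph{fully centralized}, respectively \emph{fully normalized}, if
its centralizer, respectively normalizer, in $S$ has maximal size among those of
its $\Ff$-conjugates. The system is \emph{saturated} if the following hold.
\begin{itemize}
\item[(I)] If $P$ is fully normalized, then $P$ is fully centralized, the group
$\Out_\Ff(P)=\Aut_\Ff(P)/\Inn(P)$ is finite, and $\Out_S(P)$ is a Sylow
$p$-subgroup of it.
\item[(II)] If $\beta\in\Hom_\Ff(P,S)$ and $\beta(P)$ is fully centralized, then
$\beta$ extends to a morphism of $\Ff$ defined on
\[
N_\beta=\{g\in N_S(P)\mid \beta c_g\beta^{-1}\in\Aut_S(\beta(P))\}.
\]
\item[(III)] A homomorphism to $S$ from the union of an increasing sequence of
subgroups is in $\Ff$ if its restriction to each of them is.
\end{itemize}
\end{definition}

In a saturated system every subgroup is conjugate to a fully normalized one. So
$\Out_\Ff(P)$ is always finite, and every element of $\Aut_\Ff(P)$ has finite
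order. We call $P$ \emph{$\Ff$-centric} if every $\Ff$-conjugate of $P$ contains
its centralizer in $S$, and \emph{$\Ff$-radical} if $\Out_\Ff(P)$ has no
non-trivial normal $p$-subgroup.

\begin{theorem}[Alperin's fusion theorem, {\cite[Theorem~3.6]{BLO07}}]
\label{alperin}
Every isomorphism in a saturated fusion system $\Ff$ is a composite of
restrictions of $\Ff$-automorphisms of subgroups which are $\Ff$-centric and
$\Ff$-radical.
\end{theorem}

Let $Q$ be normal in $S$ and let $\Aut_S(Q)\leq K\leq\Aut(Q)$. We denote by
$N_\Ff^K(Q)$ the fusion system over $S$ whose morphisms $P\to R$ are those that
extend to a morphism $PQ\to RQ$ of $\Ff$ which restricts on $Q$ to an element of
$K$. The $K$-normalizer of $Q$ in $S$ is all of $S$, so $Q$ is fully
$K$-normalized. The next statement is therefore a special case of the saturation
theorem for normalizer subsystems.

\begin{theorem}[{\cite[Theorem~2.3]{BLO14}}]
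\label{normalizer}
If $\Ff$ is saturated, $Q$ is normal in $S$ and $\Aut_S(Q)\leq K\leq\Aut(Q)$, then
$N_\Ff^K(Q)$ is saturated.
\end{theorem}

The cohomology $H^*(\Ff)$ is the ring of stable elements in $H^*(BS)$. These are
the classes $x$ with $B\varphi^*(x)=x|_P$ for all $P\leq S$ and all
$\varphi\in\Hom_\Ff(P,S)$. A saturated fusion system determines a $p$-local
compact group \cite{LL15}, and by the stable elements theorem of Gonz\'alez
\cite{Gon16} its classifying space has cohomology $H^*(\Ff)$. For compact Lie
groups this gives the following.

\begin{theorem}[{\cite[Section~9]{BLO07}, \cite{Gon16}}]
\label{lie}
A compact Lie group $G$ has a maximal discrete $p$-toral subgroup $S$, and every
discrete $p$-toral subgroup of $G$ is conjugate into $S$. The Euler characteristic
$\chi(G/\overline S)$ is prime to $p$. The fusion system $\Ff_S(G)$ with morphism
sets $\Hom_G(P,Q)$ is saturated, and restriction is an isomorphism
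$H^*(BG)\to H^*(\Ff_S(G))$.
\end{theorem}

From now on $\Ee\leq\Ff$ denotes an inclusion of saturated fusion systems over the
same discrete $p$-toral group $S$.

\begin{definition}
We say that $\Ee$ \emph{controls} a subgroup $Q\leq S$ if
$\Hom_\Ee(Q,S)=\Hom_\Ff(Q,S)$.
\end{definition}

\begin{definition}
The subgroup $\Hyp(\Ff)$ of $S$ is generated by the elements $g^{-1}\alpha(g)$,
where $g\in P\leq S$ and $\alpha\in\Aut_\Ff(P)$ has order prime to $p$.
\end{definition}

This subgroup is normal in $S$. When $S$ is finite it is Puig's hyperfocal
subgroup.

\section{Normal abelian subgroups of small exponent}

Here we carry three classical facts about finite $p$-groups over to discrete
$p$-toral groups. By a \emph{$p'$-automorphism} we mean an automorphism of finite
order prime to $p$.

\begin{lemma}
\label{stability}
Let $\alpha$ be a $p'$-automorphism of a discrete $p$-toral group $P$. If $\alpha$
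preserves a finite normal series of $P$ and acts trivially on its factors, then
$\alpha=1$.
\end{lemma}

\begin{proof}
By induction on the length of the series, we may assume that $\alpha$ is trivial
on a normal subgroup $B$ and on $P/B$. Let $n$ be the order of $\alpha$. For
$x\in P$ write $\alpha(x)=xb$ with $b\in B$. Then $x=\alpha^n(x)=xb^n$. As $b$ has
$p$-power order, $b=1$.
\end{proof}

For finite groups and $N=S$, the next lemma is Alperin's theorem \cite{Alp64}, see
also \cite[Satz~III.12.1]{Hup67}. We adapt the usual commutator argument.

\begin{lemma}
\label{selfcentralizing}
Let $N$ be a normal subgroup of $S$. Let $A$ be maximal among the abelian
subgroups of $N$ which are normal in $S$ and have exponent dividing $q$. Then $A$
contains every $x\in C_N(A)$ with $x^q=1$.
\end{lemma}

\begin{proof}
Suppose not. Then the set
\[
X=\{x\in C_N(A)\setminus A\mid x^q=1,\ x^p\in A\}
\]
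is not empty, as one sees by squaring a counterexample if necessary when $p=2$.
Let $\lambda$ be the least ordinal such that the term $Z_\lambda(S/A)$ of the upper
central series contains $xA$ for some $x\in X$, and fix such an $x$. Then $\lambda$
is a successor ordinal.

The group $U=A\langle x\rangle\leq N$ is abelian of exponent dividing $q$, and
$|U:A|=p$. By maximality of $A$, the normalizer $M=N_S(U)$ is a proper subgroup of
$S$. Choose $g\in N_S(M)\setminus M$, and put $x'=gxg^{-1}$ and $U'=gUg^{-1}$. Then
$U$ and $U'$ are distinct normal subgroups of $M$, so $UU'/A$ is elementary
abelian of order $p^2$. Moreover $A$ is central in $UU'$. Hence $c=[x,x']$ is
central in $UU'$, and $c^p=[x^p,x']=1$.

Put $y=x'x^{-1}$. Since $p$ divides $\binom q2$, we have
\[
y^q=(x')^q\,x^{-q}\,c^{\pm\binom q2}=1 .
\]
Also $y\in C_N(A)$ and $y^p\in A$, while $y\notin A$ because $U\neq U'$. Thus
$y\in X$. But $y=gxg^{-1}x^{-1}$, so $yA\in Z_{\lambda-1}(S/A)$. This contradicts
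the choice of $\lambda$.
\end{proof}

The finite case of the last lemma of this section is due to Blackburn
\cite{Bla66}.

\begin{lemma}
\label{blackburn}
Let $P$ be a discrete $p$-toral group, and let $A\leq P$ be a finite abelian
subgroup which contains every $x\in C_P(A)$ with $x^q=1$. Then a $p'$-automorphism
$\alpha$ of $P$ which is the identity on $A$ is trivial.
\end{lemma}

\begin{proof}
The subgroup generated by $A$ and the $\alpha$-orbit of any element is finite and
$\alpha$-invariant, and it inherits the hypothesis. So we may assume that $P$ is
finite. The automorphism $\alpha$ preserves $C_P(A)$ and fixes all its elements of
order dividing $q$. By \cite[Satz~IV.5.12]{Hup67} it is trivial on $C_P(A)$.
Thompson's $A\times B$ lemma \cite[Theorem~5.3.4]{Gor80}, applied to the action of
$\langle\alpha\rangle\times A$ on $P$, now gives $\alpha=1$.
\end{proof}

\section{A criterion along a central series}

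We now prove our main algebraic criterion. Let $A$ be a finite normal subgroup of
$S$. An \emph{$S$-central series} of $A$ is a chain
\[
1=A_0\leq A_1\leq\dots\leq A_r=A
\]
of normal subgroups of $S$ with $[S,A_i]\leq A_{i-1}$ for $1\leq i\leq r$. Such
series exist, because $S$ acts on $A$ through a finite $p$-group.

Fix one. Let $K_i$ be the group of automorphisms of $A_i$ which preserve $A_j$ and
act trivially on $A_j/A_{j-1}$ for all $1\leq j\leq i$. It contains $\Aut_S(A_i)$.
By Theorem~\ref{normalizer},
\[
\Ff_i=N_\Ff^{K_i}(A_i)
\]
is a saturated fusion system over $S$, and $\Ff_0=\Ff$. The point of the first
lemma is that it reaches one step beyond $A_i$.

\begin{lemma}
\label{contains}
If $P$ is $\Ff_i$-centric and $\Ff_i$-radical, then $A_j\leq P$ for all
$j\leq\min(i+1,r)$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Assume that
$A_{j-1}\leq P$. Since $[A_j,P]\leq A_{j-1}$, the group $A_j$ normalizes $P$. As
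$j-1\leq i$, every element of $\Aut_{\Ff_i}(P)$ preserves the normal series
\[
1=A_0\leq\dots\leq A_{j-1}\leq P .
\]
Those that act trivially on its factors form a normal subgroup $\Gamma$, and
$\Gamma$ contains the conjugations by elements of $A_j$.

By Lemma~\ref{stability}, all elements of $\Gamma$ have $p$-power order. The image
of $\Gamma$ in $\Out_{\Ff_i}(P)$ is thus a normal $p$-subgroup, and it is trivial
because $P$ is radical. So $A_j$ acts on $P$ by inner automorphisms. Since $P$ is
centric, $A_j\leq P\,C_S(P)=P$.
\end{proof}

\begin{proposition}
\label{step}
Let $1\leq i\leq r$. If $\Ee$ controls $A_i$ and contains $\Ff_i$, then $\Ee$
contains $\Ff_{i-1}$.
\end{proposition}

\begin{proof}
Let $P$ be $\Ff_{i-1}$-centric and $\Ff_{i-1}$-radical, and let
$\alpha\in\Aut_{\Ff_{i-1}}(P)$. By Theorem~\ref{alperin} it suffices to show that
$\alpha$ is in $\Ee$.

By Lemma~\ref{contains}, $A_i\leq P$. Put $B=\alpha(A_i)$, a normal subgroup of
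$P$, and let $\beta\colon B\to A_i$ be the restriction of $\alpha^{-1}$. Since
$\Ee$ controls $A_i$, the map $\beta$ is an isomorphism in $\Ee$. For $g\in P$ we
have
\[
\beta c_g\beta^{-1}=c_{\alpha^{-1}(g)}|_{A_i}\in\Aut_S(A_i),
\]
so $P\leq N_\beta$. The subgroup $A_i$ is normal in $S$, hence fully normalized,
hence fully centralized in $\Ee$. By axiom (II) for $\Ee$, the map $\beta$ extends
to some $\bar\beta\in\Hom_\Ee(P,S)$.

The composite $\gamma=\bar\beta\alpha\in\Hom_\Ff(P,S)$ is the identity on $A_i$. It
is therefore a morphism of $\Ff_i$, and so of $\Ee$. As $\gamma(P)=\bar\beta(P)$,
we conclude that $\alpha=\bar\beta^{-1}\gamma$ is in $\Ee$.
\end{proof}

For a suitable choice of $A$, the last system $\Ff_r$ is nilpotent.

\begin{proposition}
\label{base}
Let $N$ be a normal subgroup of $S$ containing $\Hyp(\Ff)$, and let $A$ be as in
Lemma~\ref{selfcentralizing}. Then $\Ff_r=\Ff_S(S)$.
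\end{proposition}

\begin{proof}
Let $P$ be $\Ff_r$-centric and $\Ff_r$-radical, and let $\alpha\in\Aut_{\Ff_r}(P)$
be a $p'$-automorphism. By Lemma~\ref{contains}, $A\leq P$. The restriction of
$\alpha$ to $A$ lies in $K_r$, so it is trivial by Lemma~\ref{stability}.

The normal subgroup $P\cap N$ of $P$ contains $g^{-1}\alpha(g)$ for all $g\in P$.
Hence it is $\alpha$-invariant, and $\alpha$ is trivial on $P/(P\cap N)$. It also
contains $A$, so Lemmas~\ref{selfcentralizing} and~\ref{blackburn} show that
$\alpha$ is trivial on $P\cap N$. Thus $\alpha=1$ by Lemma~\ref{stability}.

It follows that $\Out_{\Ff_r}(P)$ is a $p$-group. Since $P$ is radical,
$\Aut_{\Ff_r}(P)=\Inn(P)$, and we conclude by Theorem~\ref{alperin}.
\end{proof}

\begin{theorem}
\label{flag}
Let $\Ee\leq\Ff$ be saturated fusion systems over a discrete $p$-toral group $S$,
and let $N$ be a normal subgroup of $S$ containing $\Hyp(\Ff)$, for instance $S$
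itself. Let $A$ be maximal among the abelian subgroups of $N$ which are normal in
$S$ and have exponent dividing $q$. Let $1=A_0\leq\dots\leq A_r=A$ be any
$S$-central series of $A$. Then $\Ee=\Ff$ if and only if $\Ee$ controls
$A_1,\dots,A_r$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. Suppose that it holds. By
Proposition~\ref{base}, $\Ee$ contains $\Ff_r=\Ff_S(S)$. Applying
Proposition~\ref{step} for $i=r,r-1,\dots,1$, we find that $\Ee$ contains
$\Ff_0=\Ff$.
\end{proof}

A subgroup $A$ as in the theorem always exists, since the abelian subgroups of
exponent dividing $q$ have bounded order. We obtain the following corollary. For
finite $S$, its two parts are \cite[Theorem~B]{BGH14} and the main theorem of
\cite{HL16}.

\begin{corollary}
\label{small}
We have $\Ee=\Ff$ if and only if one of the following two conditions holds:
\begin{itemize}
\item[(1)] $\Ee$ controls every abelian subgroup of $S$ of exponent dividing $q$.
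\item[(2)] $\Ee$ controls every abelian subgroup of $\Hyp(\Ff)$ of exponent
dividing $q$. \qed
\end{itemize}
\end{corollary}

\begin{remark}
In general no term of the series can be left out, even when all factors have order
$p$. Let $p$ be odd and take $N=S$. Let $U\leq SL_3(p)$ be the unitriangular group,
let $L$ be a maximal parabolic subgroup containing $U$, and let $V$ be the
unipotent radical of $L$. Then $V$ is weakly closed in $U$ and has normalizer $L$.
On the other hand, $Z(U)$ is conjugate in $SL_3(p)$ to a subgroup of $U$ not
contained in $V$. For $1\leq i<r$ consider
\[
C_p^{\,i-1}\times L\times C_p^{\,r-i-1}\ \leq\
C_p^{\,i-1}\times SL_3(p)\times C_p^{\,r-i-1}.
\]
Take $A=C_p^{\,i-1}\times V\times C_p^{\,r-i-1}$, with a series that passes through
$A_{i-1}=C_p^{\,i-1}$, $A_i=C_p^{\,i-1}\times Z(U)$ and
$A_{i+1}=C_p^{\,i-1}\times V$. The subgroup controls every term except $A_i$. For
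$i=r$, take the Sylow $p$-subgroup of $C_p^{\,r-1}\times D_{2p}$, with
$A_{r-1}$ the centre of this group.
\end{remark}

\section{Maximal elementary abelian subgroups}

The subgroups tested in Theorem~\ref{flag} are normal, and most of them are not
maximal. We can also work at the opposite extreme. An elementary abelian subgroup
of $S$ is \emph{$\Ee$-maximal} if none of its $\Ee$-conjugates is properly
contained in an elementary abelian subgroup of $S$.

\begin{lemma}
\label{descent}
If $\Ee$ controls every $\Ee$-maximal elementary abelian subgroup, then it controls
every elementary abelian subgroup.
\end{lemma}

\begin{proof}
Observe first that control depends only on the $\Ff$-conjugacy class of a subgroup.
Indeed, suppose that $\Ee$ controls $V'$, and let $\theta\in\Iso_\Ff(V',V)$ and
$\varphi\in\Hom_\Ff(V,S)$. Then $\theta$ and $\varphi\theta$ are in $\Ee$, and hence
so is $\varphi$.

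Let $V$ be elementary abelian. Since ranks are bounded, we may assume by downward
induction that $\Ee$ controls all elementary abelian subgroups of larger rank. By
the observation, we may also assume that $V$ is fully centralized in $\Ff$ and
that no $\Ff$-conjugate of $V$ is $\Ee$-maximal.

Let $\varphi\in\Hom_\Ff(V,S)$. There are $\eta\in\Hom_\Ee(\varphi(V),S)$ and an
elementary abelian subgroup $W\leq S$ which properly contains $\eta\varphi(V)$. Let
$\beta\colon\eta\varphi(V)\to V$ be the inverse of $\eta\varphi$. As $W$ centralizes
$\eta\varphi(V)$, we have $W\leq N_\beta$. By axiom (II) for $\Ff$, the map $\beta$
extends to an element of $\Hom_\Ff(W,S)=\Hom_\Ee(W,S)$. So $\beta$ is in $\Ee$, and
so is $\varphi=\eta^{-1}\beta^{-1}$.
\end{proof}

Together with Corollary~\ref{small}, this proves our second criterion.

\begin{theorem}
\label{maximal}
Let $p$ be odd. Then $\Ee=\Ff$ if and only if $\Ee$ controls every $\Ee$-maximal
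elementary abelian subgroup. \qed
\end{theorem}

\begin{remark}
The $\Ff$-maximal subgroups do not suffice. Let $p$ be odd, let $G=U(p)$, and let
$H$ be the normalizer of the diagonal torus $T$. Every maximal elementary abelian
$p$-subgroup of $G$ is conjugate to $V=\{t\in T\mid t^p=1\}$. An elementary abelian
$p$-subgroup of $H$ not contained in $T$ has rank at most $2$. So $V$ is the only
conjugate of $V$ in $H$, and $H=N_G(V)$ controls $V$. However, a permutation matrix
of order $p$ is conjugate into $T$ in $G$ but not in $H$.
\end{remark}

\section{Cohomological characterizations}

In this section $p$ is odd and $k$ is an algebraically closed field of
characteristic $p$. Let $\Vv(\Ff)$ be the set of ring homomorphisms
$H^*(\Ff)\to k$, with the Zariski topology. For an elementary abelian $p$-group
$V$, the corresponding variety is $V\otimes k$. We write $V^+$ for the non-empty set
of its points which lie in no $W\otimes k$ with $W<V$.

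We need Quillen's stratification theorem. It is \cite[Theorem~10.2]{Qui71b} for
compact Lie groups, and was extended to $p$-local compact groups by Barthel,
Castellana, Heard and Valenzuela.

\begin{theorem}[{\cite[Section~5]{BCHV19}}]
\label{stratification}
Let $\Ff$ be a saturated fusion system over a discrete $p$-toral group $S$.
\begin{itemize}
\item[(a)] There are finitely many $\Ff$-conjugacy classes of elementary abelian
subgroups $V\leq S$, and each $V\otimes k$ has closed image in $\Vv(\Ff)$.
\item[(b)] The images of the sets $V^+$ cover $\Vv(\Ff)$. Two points $v\in V^+$ and
$w\in W^+$ have the same image if and only if $\varphi(v)=w$ for some
$\varphi\in\Iso_\Ff(V,W)$.
\end{itemize}
\end{theorem}

The inclusion $H^*(\Ff)\subseteq H^*(\Ee)$ induces a map
$\rho\colon\Vv(\Ee)\to\Vv(\Ff)$. We call a point $u\in\Vv(\Ee)$ \emph{solitary} if
$\rho^{-1}(\rho(u))=\{u\}$.

\begin{lemma}
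\label{solitary}
Let $V\leq S$ be elementary abelian. If some $v\in V^+$ has solitary image in
$\Vv(\Ee)$, then $\Ee$ controls $V$.
\end{lemma}

\begin{proof}
Let $\varphi\in\Hom_\Ff(V,S)$. The points $v$ and $\varphi(v)\in\varphi(V)^+$ have
the same image in $\Vv(\Ff)$, and therefore in $\Vv(\Ee)$. By
Theorem~\ref{stratification}(b) for $\Ee$, there is $\eta\in\Iso_\Ee(V,\varphi(V))$
with $\eta(v)=\varphi(v)$. The automorphism $\theta=\eta^{-1}\varphi$ of $V$ fixes
$v$, so $v\in C_V(\theta)\otimes k$. Since $v\in V^+$, we get $\theta=1$ and
$\varphi=\eta$.
\end{proof}

\begin{theorem}
\label{cohomology}
Let $p$ be odd, let $\Ee\leq\Ff$ be saturated fusion systems over a discrete
$p$-toral group, and let $A_1,\dots,A_r$ be as in Theorem~\ref{flag}. Then
$\Ee=\Ff$ if and only if one of the following four conditions holds:
\begin{itemize}
\item[(1)] $H^*(\Ff)=H^*(\Ee)$.
\item[(2)] For each $x\in H^*(\Ee)$ there is an $n$ with $x^{p^n}\in H^*(\Ff)$.
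\item[(3)] The solitary points are dense in $\Vv(\Ee)$.
\item[(4)] For each $1\leq i\leq r$, some point of $A_i^+$ has solitary image in
$\Vv(\Ee)$.
\end{itemize}
\end{theorem}

\begin{proof}
The equality $\Ee=\Ff$ implies (1), which implies (2). If (2) holds, then two
homomorphisms $H^*(\Ee)\to k$ that agree on $H^*(\Ff)$ are equal, because the
Frobenius map of $k$ is injective. So all points are solitary, and (3) and (4)
hold. Condition (4) implies $\Ee=\Ff$ by Lemma~\ref{solitary} and
Theorem~\ref{flag}.

Finally assume (3), and let $V$ be an $\Ee$-maximal elementary abelian subgroup. If
$W$ is elementary abelian and not $\Ee$-conjugate to $V$, then no subgroup of $W$
is $\Ee$-conjugate to $V$. By Theorem~\ref{stratification}(b), the complement of the
image of $V^+$ in $\Vv(\Ee)$ is therefore the union of the images of the
$W\otimes k$ for these $W$. By Theorem~\ref{stratification}(a) this union is closed.
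So the image of $V^+$ is open and non-empty, and it contains a solitary point.
Lemma~\ref{solitary} shows that $\Ee$ controls $V$, and Theorem~\ref{maximal} gives
$\Ee=\Ff$.
\end{proof}

The prime $2$ has to be excluded from Theorems~\ref{maximal} and~\ref{cohomology},
as Quillen's example $Q_8\leq SL_2(3)$ shows \cite{Qui71a}.

\section{Homomorphisms of compact Lie groups}

We now apply the criteria to compact Lie groups, and then remove the assumption of
a common Sylow subgroup. We write $\Rep(P,G)$ for the set of conjugacy classes of
homomorphisms $P\to G$. We use the congruence $\chi(X)\equiv\chi(X^P)\pmod p$ for
a smooth action of a finite $p$-group $P$ on a closed manifold $X$.

\begin{lemma}
\label{index}
For a closed subgroup $H$ of a compact Lie group $G$, the following are equivalent:
\begin{itemize}
\item[(a)] $\chi(G/H)$ is prime to $p$.
\item[(b)] Every finite $p$-subgroup of $G$ is conjugate into $H$.
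\item[(c)] $H$ contains a maximal discrete $p$-toral subgroup of $G$.
\end{itemize}
\end{lemma}

\begin{proof}
By the congruence, (a) implies that every finite $p$-subgroup has a fixed point on
$G/H$, which is (b). A discrete $p$-toral subgroup is an increasing union of finite
$p$-groups. Under (b) their fixed point sets on $G/H$ are non-empty, compact and
nested, so they have a common point. This gives (c). If $S\leq H$ is as in (c),
then $\chi(G/\overline S)=\chi(G/H)\,\chi(H/\overline S)$, and (a) follows from
Theorem~\ref{lie}.
\end{proof}

Under these conditions $\Ff_S(H)\leq\Ff_S(G)$ are saturated fusion systems over the
same group $S$. We say that $H$ \emph{controls $p$-fusion} in $G$ if they are equal.
Theorems~\ref{lie} and~\ref{cohomology} now answer the question raised in the
introduction.

\begin{corollary}
\label{lieF}
Let $p$ be odd, and let $H$ be a closed subgroup of a compact Lie group $G$ with
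$\chi(G/H)$ prime to $p$. Then $H$ controls $p$-fusion in $G$ if and only if
restriction $H^*(BG)\to H^*(BH)$ is an $F$-isomorphism. In that case restriction is
an isomorphism. \qed
\end{corollary}

To treat arbitrary homomorphisms we detect the index inside a centralizer.

\begin{lemma}
\label{centralizerindex}
Let $H$ be a closed subgroup of a compact Lie group $G$, and let $A\leq H$ be a
finite abelian $p$-group. Suppose that every element of $\Hom_G(A,H)$ lies in
$\Hom_H(A,H)$, and that every finite $p$-subgroup of $C_G(A)$ is conjugate in
$C_G(A)$ to a subgroup of $C_H(A)$. Then $\chi(G/H)$ is prime to $p$.
\end{lemma}

\begin{proof}
If $A$ fixes $gH$, then $g^{-1}Ag\leq H$. So there is $h\in H$ with
$g^{-1}xg=h^{-1}xh$ for all $x\in A$, that is, $gh^{-1}\in C_G(A)$. Hence
$(G/H)^A\cong C_G(A)/C_H(A)$. The Euler characteristic of this manifold is prime to
$p$ by Lemma~\ref{index}, and it is congruent to $\chi(G/H)$.
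\end{proof}

Suppose that the kernel of a homomorphism $\phi\colon H\to G$ has no element of
order $p$. Then it is finite of order prime to $p$. So $H\to\phi(H)$ induces an
isomorphism in cohomology and, by the Schur--Zassenhaus theorem, a bijection on
$\Rep(P,-)$ for every finite $p$-group $P$. In the next two proofs this allows us
to replace $H$ by its image.

Our first result holds at every prime. For finite groups it is
\cite[Theorem~D]{BGH14}.

\begin{theorem}
\label{abelian}
Let $\phi\colon H\to G$ be a homomorphism of compact Lie groups such that
$\Rep(A,H)\to\Rep(A,G)$ is bijective for every finite abelian $p$-group $A$. Then
$B\phi^*\colon H^*(BG)\to H^*(BH)$ is an isomorphism.
\end{theorem}

\begin{proof}
Taking $A=C_p$, we see that the kernel of $\phi$ has no element of order $p$. So we
may assume that $H\leq G$. Let $M$ be maximal among the abelian subgroups of $G$
whose elements have $p$-power order. Its closure is a compact abelian Lie group, so
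$M$ is the increasing union of the finite groups $M_n=\{x\in M\mid x^{p^n}=1\}$.
Each $M_n$ has a fixed point on $G/H$. By compactness so does $M$, and we may assume
that $M\leq H$.

Descending chains of closed subgroups of $G$ terminate, so $C_G(M_n)=C_G(M)$ for
some $n$. By maximality, every element of $p$-power order in this centralizer lies
in $M$, hence in $C_H(M_n)$. Lemma~\ref{centralizerindex}, applied to $A=M_n$, shows
that $\chi(G/H)$ is prime to $p$. By hypothesis $\Ff_S(H)$ controls all finite
abelian subgroups of $S$. We conclude by Corollary~\ref{small} and
Theorem~\ref{lie}.
\end{proof}

The last theorem uses two further known results. The first is Mislin's theorem
\cite{Mis90}: if a homomorphism $H\to G$ of compact Lie groups induces an
isomorphism in cohomology, then $\Rep(P,H)\to\Rep(P,G)$ is bijective for every
finite $p$-group $P$.

The second concerns Lannes' functor $T_V$, for $V$ elementary abelian, see
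\cite{Lan92} and \cite{Hen01}. It is exact on unstable modules and commutes with
tensor products. For an unstable algebra $R$, the degree zero part of $T_VR$ is the
algebra of continuous $\F_p$-valued functions on the set of unstable algebra maps
$R\to H^*(BV)$. For a compact Lie group $G$ there is a natural isomorphism
\[
T_VH^*(BG)\cong\prod_{\sigma\in\Rep(V,G)}H^*(BC_G(\sigma(V))),
\]
and the idempotent $e_\sigma$ of the factor indexed by $\sigma$ is the
characteristic function of the map $B\sigma^*$.

The following lemma is the easy half of the relation between $T_V$ and localization
studied in \cite{DW91} and \cite{Hen96}.

\begin{lemma}
\label{support}
Let $M$ be an unstable module over the unstable algebra $R=H^*(BG)$, and let
$\sigma\colon V\to G$ be a homomorphism. If $M$ is annihilated by a homogeneous
class $f$ with $B\sigma^*(f)\neq0$, then $e_\sigma T_VM=0$.
\end{lemma}

\begin{proof}
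By the Cartan formula, the annihilator $I$ of $M$ is closed under the Steenrod
operations. So $T_VR$ acts on $T_VM$ through $T_V(R/I)$. Since $f\in I$, the map
$B\sigma^*$ does not factor through $R/I$. Hence $e_\sigma$ maps to zero in
$T_V(R/I)$.
\end{proof}

When $H$ is a closed subgroup of $G$, the condition in the next theorem holds
whenever the kernel and the cokernel of restriction vanish at the images of the
generic points of the variety of $H$.

\begin{theorem}
\label{generic}
Let $p$ be odd and let $\phi\colon H\to G$ be a homomorphism of compact Lie groups.
Then $B\phi^*\colon H^*(BG)\to H^*(BH)$ is an isomorphism if and only if, for every
maximal elementary abelian $p$-subgroup $V$ of $H$, some homogeneous class in
$H^*(BG)$ annihilates the kernel and the cokernel of $B\phi^*$ and has non-zero image
in $H^*(BV)$.
\end{theorem}

\begin{proof}
If $B\phi^*$ is an isomorphism, take the class $1$. Conversely, assume the condition.
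Let $V$ be a maximal elementary abelian $p$-subgroup of $H$, and put
$\sigma=\phi|_V$. By Lemma~\ref{support}, the functor $e_\sigma T_V$ kills the kernel
and the cokernel of $B\phi^*$. Since this functor is exact, it gives an isomorphism
\[
H^*(BC_G(\phi(V)))\longrightarrow\prod_{\tau}H^*(BC_H(\tau(V))),
\]
where $\tau$ runs over the elements of $\Rep(V,H)$ such that $\phi\tau$ is conjugate
to $\sigma$. Degree zero shows that the product has only one factor. Therefore:
\begin{itemize}
\item[(a)] every $\tau\colon V\to H$ such that $\phi\tau$ is $G$-conjugate to
$\phi|_V$ is $H$-conjugate to the inclusion;
\item[(b)] the map $C_H(V)\to C_G(\phi(V))$ induces an isomorphism in cohomology.
\end{itemize}

By (b) and Mislin's theorem for $P=C_p$, the map $\phi$ is injective on $V$. Every
element of order $p$ in $H$ lies in some such $V$, so the kernel of $\phi$ has no
element of order $p$. The maximal elementary abelian $p$-subgroups of $\phi(H)$ lift
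to those of $H$, so the hypothesis passes to $\phi(H)$. We may thus assume that
$H\leq G$.

By (b) and Mislin's theorem, every finite $p$-subgroup of $C_G(V)$ is conjugate in
$C_G(V)$ to a subgroup of $C_H(V)$. Together with (a),
Lemma~\ref{centralizerindex} shows that $\chi(G/H)$ is prime to $p$. Choose a maximal
discrete $p$-toral subgroup $S$ of $G$ inside $H$, and put $\Ee=\Ff_S(H)$ and
$\Ff=\Ff_S(G)$.

Every finite $p$-subgroup of $H$ is conjugate in $H$ into $S$. Hence an $\Ee$-maximal
elementary abelian subgroup of $S$ is maximal in $H$, and $\Ee$ controls it by (a).
Theorem~\ref{maximal} gives $\Ee=\Ff$, and $B\phi^*$ is an isomorphism by
Theorem~\ref{lie}.
\end{proof}

Atiyah's criterion for $p$-nilpotency \cite{Qui71a}, and its extension to arbitrary
subgroups of finite groups \cite{BGH14}, ask for an isomorphism in all large degrees.
For $p$ odd it is enough to have a bound on growth.

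\begin{corollary}
\label{growth}
Let $p$ be odd, and let $H$ be a closed subgroup of a compact Lie group $G$
containing an element of order $p$. Let $s$ be the least rank of a maximal elementary
abelian $p$-subgroup of $H$. Let $d_n$ be the sum of the dimensions of the kernel and
the cokernel of $H^n(BG)\to H^n(BH)$. If $d_n=o(n^{s-1})$, then $d_n=0$ for all $n$.
\end{corollary}

\begin{proof}
The algebra $R=H^*(BG)$ is finitely generated, and the cohomology of every closed
subgroup is a finitely generated $R$-module \cite[Section~2]{Qui71b}. So the direct
sum $M$ of the kernel and the cokernel is a finitely generated graded $R$-module. Let
$I$ be its annihilator. Since $s\geq1$, the hypothesis gives
$\sum_{n\leq m}d_n=o(m^s)$. Hence $M=0$ or $R/I$ has Krull dimension less than $s$.

If $V$ is a maximal elementary abelian $p$-subgroup of $H$, the image of $R$ in
$H^*(BV)$ has Krull dimension $\operatorname{rk}V\geq s$. So $I$ does not restrict to
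zero on $V$, and Theorem~\ref{generic} applies.
\end{proof}

\begin{remark}
Theorem~\ref{generic} and Corollary~\ref{growth} are false for $p=2$. Let
$G=GL_2(3)$ and let $H$ be a Sylow $2$-subgroup, which is semidihedral of order $16$.
Restriction is injective. Its cokernel is $H^*(G;M)$, where $M$ is the
two-dimensional summand of $\F_2[G/H]$. The maximal elementary abelian subgroups $V$
have rank two, and $M$ restricts to $\F_2[V/Z(G)]$ on each of them. So the cokernel
is supported on a line, and its dimension in each degree is bounded. It is not zero,
since $H^1(BG)$ has dimension one and $H^1(BH)$ has dimension two.
\end{remark}

\end{document}
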